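\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Bee}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Univalent Blaschke pairs of degree $d$ and polynomials of degree $d^2$\\ in Smale's mean value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

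\begin{document}
\maketitle

\begin{abstract}
Let $\M_d$ be Smale's mean value constant for polynomials of degree $d$. Let $\Bee_d$ be the supremum of $1/|B(0)|$ over pairs $(W,B)$, where $W$ is univalent in the unit disk with $W(0)=0$, $B$ is a Blaschke product of degree at most $d$, and $WB$ has no critical point. Jatar and Ng proved that the two sequences have the same supremum, and Goel showed that it equals $4$. We determine how the degrees correspond in this identity: $\M_n$ overtakes $\Bee_d$ at $n=d^{2+o(1)}$. This follows from the estimates
$$
\Bee_d=4-2\sqrt2\,\pi\sqrt{\frac{\log\log\log d+O(1)}{\log d}},\qquad
\M_d=4-4\pi\sqrt{\frac{\log\log\log d+O(1)}{\log d}},
$$
which we prove together. The first replaces the bound $\Bee_d<4-c/d^2$ of Jatar and Ng by an asymptotic formula.
\end{abstract}

\section{Setting and results}

\subsection{Smale's constant}

For $d\ge2$, write $\cP_d$ for the set of polynomials $P(z)=z+\cdots$ of degree $d$, and put
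$$
S(P):=\min_{P'(c)=0}\Bigl|\frac{P(c)}c\Bigr|,\qquad \M_d:=\sup_{P\in\cP_d}S(P),\qquad \M:=\sup_d\M_d .
$$
Smale \cite{Smale} obtained $1\le\M\le4$ and asked whether the lower value is the true one. A counterexample was found in 2026 by GPT-6 Astra \cite{Lean}, and its mechanism is explained in \cite{AC}. Jatar and Ng \cite{JN} then proved $\M>1.1018$, and Goel \cite{Goel} proved $\M=4$. The argument in \cite{Goel} gives no estimate of the degree needed to approach $4$. (That paper refers to an expanded version, which we have not seen.) The sequence $\M_d$ is nondecreasing \cite{Crane1}, and it satisfies $\M_d\le4^{(d-2)/(d-1)}$ \cite{BMN} and $\M_d\le4-c/\sqrt d$ \cite{Crane}.

\subsection{Admissible univalent Blaschke pairs}

Let $\D$ be the open unit disk and $\T$ its boundary. The following notions come from \cite{JN}.

\begin{definition}
Let $W$ be univalent in $\D$ with $W(0)=0$, and let $B$ be a finite Blaschke product. The pair $(W,B)$ is \emph{admissible} if $(WB)'$ has no zero in $\D$. It is \emph{regular} if, in addition, $W$ is univalent and $(WB)'\ne0$ on a neighbourhood of $\cl\D$. We write $\Bee_d$ for the supremum of $1/|B(0)|$ over admissible pairs with $\deg B\le d$, and $\Bee:=\sup_d\Bee_d$.
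\end{definition}

One may always arrange that $B(0)>0$. The main theorem of \cite{JN} is the identity $\M=\Bee$. One half of its proof gives $\M_{d+1}\le\Bee_d$. The other half uses Runge's theorem and Hilbert's lemniscate theorem, and does not control the degree. It is also shown in \cite[Theorem~1.3]{JN} that $\Bee_d<4-c/d^2$, and the problem of determining the constants $\Bee_d$ is raised there.

\subsection{Main results}

We abbreviate $\log\log\log d$ to $\log_3d$. Our first theorem is the degree-by-degree form of $\M=\Bee$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all large $d$,
$$
\M_n<\Bee_d\quad\text{if }\ 2\le n\le d^{\,2-C/\log_3d},\qquad\qquad
\M_n>\Bee_d\quad\text{if }\ n\ge d^{\,2+C/\log_3d}.
$$
\end{theorem}

Its main ingredient is the asymptotic behaviour of the constants of Jatar and Ng.

\begin{theorem}\label{thm:B}
As $d\to\infty$,
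$$
(4-\Bee_d)^2\log d=8\pi^2\log_3d+O(1).
$$
\end{theorem}

The comparison requires the polynomial constants to the same precision.

\begin{theorem}\label{thm:M}
As $d\to\infty$,
$$
(4-\M_d)^2\log d=16\pi^2\log_3d+O(1).
$$
\end{theorem}

In particular, the least $d$ with $\Bee_d\ge4-t$ satisfies $\log d=8\pi^2t^{-2}(\log\log\frac1t+O(1))$ as $t\downarrow0$. For polynomials the logarithm of the least degree is twice as large, to the same accuracy.

The factor $2$ has a geometric source. If $1/B(0)$ is close to $4$, then $W(\D)$ is close to a slit plane, and $(WB)\circ W^{-1}$ is almost constant on each of many thin channels that run along the slit to its tip. The degree bounds the widths of these channels from below. For a pair, neighbouring channels can be separated by walls of zero width. For a polynomial they are separated by regions where the derivative is large, and each such region needs as much room as a channel. We treat both problems at once, using a parameter $\kappa$ which equals $1$ for pairs and $2$ for polynomials.

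Section~\ref{sec:upper} proves the upper bounds. It combines the area method for Bieberbach--Eilenberg functions \cite{Pommerenke}, the length--area principle \cite{Ahlfors}, and Carleman's differential inequality \cite[Appendix~G]{GM}. Section~\ref{sec:pairs} constructs pairs. Its two building blocks, a comb map given by a sum of logarithms and a primitive modelled on $\int\exp(\zeta^n)\,d\zeta$, already occur in Goel's proof \cite{Goel}. Here the channels have finite length, and their spacing and widths are optimized. Section~\ref{sec:poly} passes to polynomials. The idea of confining the new critical points to a collar is that of \cite{Lean,AC,JN}, and a different way of controlling critical points in Runge's theorem is given in \cite{BL}. We need a version in which the degree is nearly optimal.

\subsection{Standard tools}

The letters $C$ and $c$ denote positive absolute constants, and $dA$ is Lebesgue measure.

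\begin{itemize}
\item[(T1)] \emph{Distortion theorems} \cite{Duren,Pommerenke}. If $\psi$ is univalent in $\D$, then
$$
|\psi'(0)|\le4\dist(\psi(0),\partial\psi(\D)),\quad
|\psi(w)-\psi(0)|\le\frac{|\psi'(0)|}{(1-|w|)^2},\quad
\Bigl|\frac{\psi''(w)}{\psi'(w)}\Bigr|\le\frac6{1-|w|}.
$$
If $\phi(t)=t+O(1)$ is univalent in $|t|>1$, then $1-|t|^{-2}\le|\phi'(t)|\le(1-|t|^{-2})^{-1}$.

\item[(T2)] \emph{Sheets.} Let $f$ be locally univalent in a bounded domain and continuous on its closure, with $|f|\ge1$ on the boundary. Then $f$ maps each component of $\{|f|<1\}$ conformally onto $\D$, since the restriction is proper and unbranched.

\item[(T3)] \emph{The Noshiro--Warschawski criterion} \cite[Chapter~2]{Duren}. A holomorphic function on a convex domain is univalent if its derivative has positive imaginary part.

\item[(T4)] \emph{Regular pairs} \cite[Lemma~2.1, Proposition~3.1 and the proof of Theorem~4.4]{JN}. The supremum $\Bee_d$ may be taken over regular pairs. If $P\in\cP_d$, then for all but finitely many $A\in(1,S(P))$ there is a regular admissible pair with $B(0)=1/A$ and $1\le\deg B<d$ for which $(WB)\circ W^{-1}$ is a rescaling of $P$.

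\item[(T5)] \emph{The Koebe function.} We use $k(u):=4u/(1-u)^2$. It is a double cover of the sphere, branched over $-1$ and $\infty$, with $k(1/u)=k(u)$. It maps $\D$ conformally onto $\C\setminus(-\infty,-1]$. Put $\ell(u):=\pi-|\Arg u|$. For $z=k(u)$ one has
\begin{equation}\label{eq:k}
|uk'(u)|^2=|z|^2|1+z|,\qquad
\frac1{|z|}=\cos^2\frac{\ell(u)}2+\sinh^2\frac{\log|u|}2 .
\end{equation}
\end{itemize}

\section{Upper bounds of $\Bee_d$ and $\M_d$}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $d$ be large. Let $(W,B)$ be a regular admissible pair with $1\le\deg B\le d$, and write $1/B(0)=4e^{-\epsilon}$. Then
\begin{equation}\label{eq:upper}
\epsilon^2\log d\ \ge\ \frac{\kappa\pi^2}2\log_3d-C
\end{equation}
with $\kappa=1$. If $(WB)\circ W^{-1}$ is a polynomial of degree at most $d$, then \eqref{eq:upper} holds with $\kappa=2$.
\end{proposition}

In this section
$$
\Lambda=\log d,\qquad \delta=\Lambda^{-1/100},\qquad \eta=\delta^{10},\qquad T=\tfrac14\log(1/\delta),
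$$
so that $\log T=\log_3d+O(1)$. We assume $\epsilon\le\delta^{40}$, since otherwise \eqref{eq:upper} is clear.

After multiplying $W$ by a constant, $\Omega:=W(\D)$ contains $\D$ and has $-1$ as a boundary point. The function $f:=(WB)\circ W^{-1}$ satisfies $|f(z)|\le|z|$ in $\Omega$, with equality on $\partial\Omega$. The branch of $k^{-1}$ fixing $0$ maps $\Omega$ conformally onto a domain $D$, which never contains both $u$ and $1/u$. On $D$ define
$$
G:=f\circ k,\qquad p:=\log G',\qquad p(0)=\epsilon .
$$
Then $|G|=|k|$ on $\partial D$. By (T2), applied to $f$, there is an inverse branch $\psi:\D\to D$ of $G$ with $\psi(0)=0$. We measure sets in the $z$-plane by
$$
\|E\|:=\int_E\frac{dA(z)}{|z|^2|1+z|}.
$$
By \eqref{eq:k}, $\|k(E)\|=\int_E|u|^{-2}dA$ whenever $k$ is injective on $E$.

\subsection{The available area}

Put $\mu(r):=1/(1+e^{-r/10})$ and $\cR:=\{u:|\log|u||\le2\eta\}$.

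\begin{lemma}\label{lem:area}
The disk $|u|\le1-\eta$ lies in $D$, and on it $|p|<1$ and $|G|<1$. The rest of $\cl D$ lies in $\cR$. There is an absolute constant $T_0>1$ such that
\begin{equation}\label{eq:budget}
\int_{\{|p|>T_0\}}\mu(|p|)\frac{dA}{|u|^2}+\|\C\setminus\Omega\|\le2\pi\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=w\psi'/\psi$. As $s\to0$, the complement of $k(\psi(s\D))$ has measure $2\pi\log(e^\epsilon/s)+o(1)$. Its subset $k(\psi(\D\setminus s\D))$ has measure $\int_{s<|w|<1}|q/w|^2dA$. Since $q$ has mean $1$ on circles about $0$, we obtain
\begin{equation}\label{eq:identity}
\int_\D|q-1|^2\frac{dA}{|w|^2}+\|\C\setminus k(\psi(\D))\|=2\pi\epsilon .
\end{equation}
The mean value inequality now gives $|(q-1)/w|\le\sqrt{2\epsilon}/(1-|w|)$, and $(q-1)/w$ is the derivative of $\log(\psi/w)$. Hence $|q-1|\le C\eta$ and $|\log(\psi/w)|\le\delta^{19}$ for $|w|\le1-\eta/2$. This proves the first assertion. The second follows because $D$ cannot meet $\{|u|\ge1/(1-\eta)\}$.

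Write $\tilde p=p\circ\psi=-\log\psi'$. By Cauchy--Schwarz, $\mu(|\tilde p|)|q|^2\le|q-1|^2+e^{|\tilde p|/10}$. So \eqref{eq:budget} follows from \eqref{eq:identity} once we know that, on every radius of $\D$,
\begin{equation}\label{eq:radial}
\int_{\{|\tilde p|>T_0\}}e^{|\tilde p|/10}\frac{dr}r\le\int_{\{|\tilde p|\le T_0\}}|q-1|^2\frac{dr}r .
\end{equation}
Let $r_0>1-\eta/2$ be the first point of the radius with $|q-1|=1/2$, or $r_0=1$ if there is none. For $r<r_0$ we have $|\log(\psi/w)|\le C\eta$, and so $|\tilde p|\le1$. This settles the case $r_0=1$.

Suppose $r_0<1$. By (T1), $|q'|\le C/(1-r)$ for $1/2\le r\le r_0$. Thus $|q-1|\ge1/4$ on an interval of length $c(1-r_0)$ ending at $r_0$, and the right side of \eqref{eq:radial} is at least $c(1-r_0)$. For $r>r_0$, (T1) gives $|\tilde p|\le1+6\log\frac{1-r_0}{1-r}$. So the left side is at most $Ce^{-T_0/15}(1-r_0)$, and it suffices to take $T_0$ large.
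\end{proof}

By \eqref{eq:k}, $|k(u)|\ge1+c\delta^2$ when $u\in\cR$ and $\ell(u)\ge\delta$. Therefore the compact set
$$
\cG:=\{u\in\cl D\cap\cR:\ \ell(u)\ge\delta,\ |G(u)|\le1+\delta^3\}
$$
does not meet $\partial D$. The degree of $B$ enters only through the next lemma.

\begin{lemma}\label{lem:flat}
If $u\in\cG$ and $\ell(u)\le\pi-\delta$, then $\Rea p(u)\ge-d\Lambda^2$.
\end{lemma}

\begin{proof}
Let $\phi:\D\to D$ be conformal with $\phi(0)=u$. Then $G_1:=G\circ\phi=W_1B_1$, where $W_1=k\circ\phi$ is univalent and omits $-1$, and $B_1$ is a Blaschke product of degree at most $d$. We have $|W_1(0)|\le C\delta^{-2}$ and $|B_1(0)|\le1-c\delta^2$. So $B_1$ has a zero $a$ with $s:=1-|a|\ge c\delta^2/d$.

By (T1) and Cauchy's estimate, $|G_1'|\le M:=C\delta^{-2}s^{-3}$ on $|\zeta|\le1-s/2$. By (T2) and the Schwarz--Pick lemma, $|G_1'(a)|\ge1$. Harnack's inequality for the nonnegative harmonic function $\log(M/|G_1'|)$ gives
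$$
\log\frac M{|G_1'(0)|}\le\frac4s\log M\le Cd\delta^{-2}\Lambda .
$$
Since $|\phi'(0)|\le2$, the lemma follows.
\end{proof}

\subsection{Turns of a level curve}

Fix $r\in(T_0,T)$ which is not the modulus of a critical value of $p$. Orient the level set $\{|p|=r\}$ so that $\arg p$ increases. Then $\{|p|<r\}$ lies on its left. Delete the points where $p=-ir$, and call the components of what remains \emph{pieces}. The function $p$ is injective on each piece $J$, so by Cauchy--Schwarz the lengths $L(J)$ satisfy
\begin{equation}\label{eq:lengths}
\sum_JL(J)^2\le2\pi r\,a(r),\qquad a(r):=\int_{\{|p|=r\}}\frac{|du|}{|p'|}.
\end{equation}

Suppose $\ell(e^{i\theta})>6\delta$, and follow the ray $\arg u=\theta$ from the origin. As long as $|p|\le r$, we have $|G|\le1+C\eta e^T\le1+\delta^9$, so we cannot reach $\partial D$. Hence there is a first point $u_\theta$ with $|p(u_\theta)|=r$.

A piece $J$ is a \emph{turn} if it contains some $u_\theta$ and $L(J)\le\delta^5$. On a turn $|G|\le1+\delta^4$, so its closure lies in $\cG\subset D$. Its ends are therefore deleted points, and $\arg p$ runs through all of $(-\pi/2,3\pi/2)$ on it. Put
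$$
\lambda(J):=\inf_J\ell-5\delta>0,\qquad \Sigma(r):=\sum_{\text{turns }J}\lambda(J)^2 .
$$
The set of $\theta$ with $u_\theta\in J$ has measure at most $(1+C\eta)L(J)$. Integrate $\ell(e^{i\theta})-6\delta$ over the angles where it is positive. On turns we use Cauchy--Schwarz, and on the other pieces that occur we use $L\le\delta^{-5}L^2$. With \eqref{eq:lengths} this gives
\begin{equation}\label{eq:turns}
\pi^2-C\delta\ \le\ \bigl(2\pi r\,a(r)\Sigma(r)\bigr)^{1/2}+C\delta^{-5}r\,a(r).
\end{equation}

Every turn is the entrance of a channel leading to the point $-1$.

\begin{lemma}\label{lem:channel}
$\displaystyle \bigl\|k(\{|p|>T,\ \Rea p<0\})\bigr\|\ge(1-C\delta)\,\frac{\pi\Sigma(r)}\Lambda$.
\end{lemma}

\begin{proof}
Discard the countably many $\alpha\in(-\pi/2,3\pi/2)$ for which the ray $se^{i\alpha}$, $s\ge r$, contains a critical value of $p$. For a turn $J$ and any other $\alpha$, let $\gamma=\gamma_{J,\alpha}$ be the maximal curve in $D$ with $\gamma(r)\in J$ and $p(\gamma(s))=se^{i\alpha}$. These lifts are pairwise disjoint, and each of them leaves every compact subset of $D$. By \eqref{eq:budget},
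$$
\sum_J\iint|\gamma_{J,\alpha}'(s)|^2\,s\,ds\,d\alpha\le C\epsilon .
$$
Call $\alpha$ \emph{good} for $J$ if $\int|\gamma'|^2s\,ds\le\delta^{30}$. For each $J$, the other angles have measure at most $C\delta^{10}$.

If $\alpha$ is good, the part of $\gamma$ with $s\le4T$ has length at most $\delta^{15}\sqrt{\log4T}\le\delta^{14}$. On this part $|G'|\le e^{4T}=1/\delta$. So it stays in $\cG$, and $\gamma$ is defined beyond $s=4T$.

Suppose also that $|\alpha-\pi|\le\pi/2-\delta$. Then $\Rea p(\gamma(s))\le-\delta s/2$, and the total variation of $G$ along $\gamma$ is at most
$$
\int e^{-\delta s/2}|\gamma'|\,ds\le\delta^{15}\Bigl(\int_1^\infty e^{-\delta s}\frac{ds}s\Bigr)^{1/2}\le\delta^{14}.
$$
Thus $\gamma$ can leave $\cG$ only through $\ell=\delta$. It therefore has a subarc in $\cG$, with $s>4T$, on which $\ell$ passes from $\inf_J\ell-\delta$ to $\delta$ and stays between these values. Lemma~\ref{lem:flat} gives $s\le d\Lambda^3$ on this subarc. Hence
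$$
\lambda(J)^2\le\log(d\Lambda^3)\int_{s>T}\Bigl|\frac{\gamma'}\gamma\Bigr|^2s\,ds .
$$
Now integrate over these $\alpha$, which have measure at least $\pi-C\delta$, and sum over $J$.
\end{proof}

\subsection{The extra area needed by a polynomial}

In this subsection $f$ is a polynomial of degree at most $d$. Put
$$
h(z):=\log|zf'(z)|+\tfrac12\log|1+z|\qquad(z\in\C).
$$
By \eqref{eq:k}, $h(k(u))=\Rea p(u)+\log|u|$ for $u\in D$. So $\{h>2T\}$ lies in $k(\cR)$ and meets neither $k(\{|p|\le T\})$ nor $k(\{\Rea p<0\})$. Since $\ell(1/u)=\ell(u)$, we may regard $\ell$ as a function of $z\ne0$.

\begin{lemma}\label{lem:finger}
$\displaystyle \|\{h>2T\}\|\ge(1-C\delta)\,\frac{\pi(\Sigma(r)-\pi^2)}\Lambda$.
\end{lemma}

\begin{proof}
For each turn $J$ choose a good angle $\alpha$ with $|\alpha|\le1/2$, and let $\gamma_J$ be the restriction of $\gamma_{J,\alpha}$ to $[r,4T]$. At $z_J:=k(\gamma_J(4T))$ we have $h>3T$. Let $V_J$ be the component of $\{h>2T,\ \ell>\delta\}$ containing $z_J$. Let $\Delta$ be the connected set $k(\cR\cap\{\ell\le\delta\})$.

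We first show that the sets $V_J$ are distinct. Suppose $V_J=V_{J'}$ with $J\ne J'$. Initial parts of $k(\gamma_J)$ and $k(\gamma_{J'})$, together with an arc in $V_J$, form a simple arc from $k(\gamma_J(r))$ to $k(\gamma_{J'}(r))$. Close it up by the image of a simple arc in $\{|p|<r\}$ that runs beside $J'$, down a radius $[0,u_{\theta'})$, up a radius $[0,u_\theta)$ and beside $J$. The result is a Jordan curve $\Gamma$ which avoids $\Delta$.

This curve crosses $k(J)$ once, from left to right, and $k(J')$ once, from right to left. So the parts of $k(J)$ and $k(J')$ after the crossings lie on opposite sides of $\Gamma$. Follow each of them to a good angle near $\pi$, and then follow the corresponding lift. By the proof of Lemma~\ref{lem:channel}, both paths reach $\Delta$. They avoid $\Gamma$, because $|p|\ge r$ and $\Rea p<0$ on these lifts. This contradicts the Jordan curve theorem.

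Since $\{h>2T,\ \ell>\delta\}$ contains a neighbourhood of $\infty$, at most one $V_J$ is unbounded. Consider a bounded one. Let $v=h-2T$ on $V_J$ and $v=0$ elsewhere, so that $v$ is subharmonic where $\ell>\delta$. From $|f|\le1$ on $\D$ we get $|f'|\le3^d$ on $\{|z|\le2\}\supset\Delta$. The maximum principle in $V_J$ then gives $v\le Cd$.

Measure lengths and gradients in the coordinate $\log u$. For $\delta<s<\pi$, let $\Theta(s)\le4\eta$ be the length of $V_J\cap\{\ell=s\}$, and let $I(s)$ be the Dirichlet integral of $v$ over $V_J\cap\{\ell>s\}$. Write $v_n$ and $v_t$ for the normal and tangential derivatives on this cross-section. Green's formula gives $I(s)\le\|v\|_2\|v_n\|_2$, with norms taken on the cross-section. Wirtinger's inequality gives $\|v\|_2\le(\Theta/\pi)\|v_t\|_2$. Consequently, for almost every $s$,
$$
I(s)\le-\frac{\Theta(s)}{2\pi}I'(s),\qquad I(s)^2\le-Cd^2I'(s).
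$$
The second inequality yields $I(2\delta)\le Cd^2/\delta$.

Let $s_1=\inf_J\ell-2\delta$. The integral of $v^2$ over the disk of radius $\delta$ about $\log\gamma_J(4T)$ is at least $\pi\delta^2$, and this disk covers each $z$ at most twice. Wirtinger's inequality then gives $I(s_1)\ge c\delta^2/\eta^2\ge1$. So the first differential inequality gives $2\pi\int_{2\delta}^{s_1}ds/\Theta\le\log(Cd^2/\delta)$. By Cauchy--Schwarz,
$$
\|V_J\|\ge\int_{2\delta}^{s_1}\Theta\,ds\ge\frac{2\pi\lambda(J)^2}{\log(Cd^2/\delta)}\ge(1-C\delta)\frac{\pi\lambda(J)^2}\Lambda .
$$
Summing over $J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let
$$
E_1:=\int_{T_0}^T\mu(r)a(r)\,dr,\qquad E_2:=\bigl\|\C\setminus k(\{|p|\le T\})\bigr\| .
$$
The coarea formula and \eqref{eq:budget} give $E_1+E_2\le2\pi\epsilon(1+C/T)$. Hence $E_1E_2\le\pi^2\epsilon^2(1+C/T)$. The sets in Lemmas~\ref{lem:channel} and~\ref{lem:finger} are disjoint and are both counted in $E_2$. Thus, for almost every $r\in(T_0,T)$,
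$$
\Sigma(r)\le\Sigma:=(1+C\delta)\frac{\Lambda E_2}{\kappa\pi}+C .
$$
Integrate \eqref{eq:turns} against $dr/r$, and use Cauchy--Schwarz with $\int_{T_0}^Tdr/(r\mu(r))\le\log T+C$. The last term of \eqref{eq:turns} contributes at most $C\delta^{-5}\epsilon\le1$, and we obtain
$$
\pi^4(\log T-C)^2\le2\pi\Sigma E_1(\log T+C)\le\Bigl(\frac{2\pi^2\Lambda\epsilon^2}\kappa\Bigl(1+\frac CT\Bigr)+C\epsilon\Bigr)(\log T+C).
$$
Since $\log T=\log_3d+O(1)$, this implies \eqref{eq:upper}.
\end{proof}

\section{The lower bound for admissible pairs}\label{sec:pairs}

We construct two functions $w$ and $z$ on $\D$ such that $w\circ z^{-1}$ is nearly extremal. The case $\kappa=2$ is included for use in Section~\ref{sec:poly}. The notation of Section~\ref{sec:upper} is no longer in force. Let $N$ be a large integer, and put
$$
\Lambda=\log N,\qquad T=10\log\Lambda,\qquad \delta=\frac1{\log T},\qquad \eta=\Lambda^{-1/3},\qquad \nu=\sqrt{\frac{2\Lambda\log T}\kappa}.
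$$
Every fixed power of $T$ or $\delta$ is $\Lambda^{o(1)}$. We write points of $\D$ as $\zeta=e^{ix}$ with $\Ima x>0$.

\subsection{The spacing of the channels}

Let $\varrho$ be the multiple of $1/(\ell+\delta)$ which has mean $1$ on $\T$. Divide $\T$, starting at $1$, into $M=2\lceil\delta^{-20}\rceil$ arcs of equal $\varrho$-measure. Let $\beta$ be a Blaschke product with real coefficients whose zeros are $0$ and the midpoints of these arcs multiplied by $1-\delta^5$. On $\T$, the function $(|\beta'|-1)/M$ is a Riemann sum for the Poisson integral of $\varrho$ at radius $1-\delta^5$. The arcs have length at most $\delta^{19}$, the kernel has derivative $O(\delta^{-10})$, and $\varrho$ has Lipschitz constant $O(\delta^{-2})$. So $|\beta'|/M=\varrho+O(\delta^2)=\varrho\,(1+O(\delta))$.

For a suitable even integer $m=\Lambda^{1/2+o(1)}$, the Blaschke product $b:=\beta^m$ therefore satisfies $b(0)=0$, $b(\pm1)=1$ and
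\begin{equation}\label{eq:n}
n(\theta):=|b'(e^{i\theta})|=\frac{\nu\,(1+O(\delta))}{\ell(e^{i\theta})+\delta}.
\end{equation}
In particular $n\ge c\nu$, and both $n$ and $\deg b$ are $\Lambda^{1/2+o(1)}$. Within distance $\delta^5/2$ of $\T$, the function $\zeta\beta'/\beta$ and its first two derivatives are at most $\delta^{-C}$ in modulus. Hence, for real $\theta$,
\begin{equation}\label{eq:b}
\frac d{dx}\log b(e^{ix})=in(\theta)\bigl(1+O(\Lambda^{o(1)}|x-\theta|)\bigr)\qquad(|x-\theta|\le\Lambda^{-0.45}).
\end{equation}
For $\Ima x\ge\Lambda^{-0.45}$, the Schwarz lemma gives $|b|\le\exp(-\Lambda^{0.04})$. In particular $b'\ne0$ where $|b|\ge1/T$.

Let $0=\theta_0<\theta_1<\dots<\theta_{J+1}=\pi$ be the points of $[0,\pi]$ where $b(e^{i\theta})$ is real. Then $b(e^{i\theta_j})=(-1)^j$ and $J$ is odd. The gaps $\theta_{j+1}-\theta_j$ are $\Lambda^{-1/2+o(1)}$. Put $\ell_j=\pi-\theta_j$, and define
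$$
H:=\frac{1-b}{1+b},\qquad p:=T(1-H^\kappa),\qquad Q:=\Bigl(1+\frac pN\Bigr)^N .
$$
We record two consequences of \eqref{eq:b}, valid for $0\le\Rea x\le\pi$:
\begin{align}
&1-|b|\asymp n(\Rea x)\Ima x,\qquad |1+b|\asymp n(\Rea x)\min_{j\text{ odd}}|x-\theta_j|&&(|b|\ge\tfrac12),\label{eq:asymp}\\
&H=\frac{2i}{n(\theta_j)(x-\theta_j)}\bigl(1+O(\Lambda^{1/2+o(1)}|x-\theta_j|)\bigr)&&(j\text{ odd},\ |x-\theta_j|\le\Lambda^{-0.9}).\label{eq:H}
\end{align}

For $t=1/2$ and $t=3/4$, let $Y_t:=\{\zeta\in\D:\log|Q|\le tT\}$. In the $p$-plane this condition defines a disk centred at $-N$, on which $|p|<3N$ and $\Rea p\le(t+o(1))T$. In the $b$-plane it defines a closed Jordan domain in $\D$ whose interior contains $\{|b|\le1/T\}$, and hence all critical values of $b$. So $Y_t$ is a closed Jordan domain in $\D$.

\subsection{The function $w$}

Let $\cH$ be holomorphic on $\cl\D$, with $\cH(0)$ real and $\Rea\cH(e^{i\theta})=(\log T)/n(\theta)$. These boundary values have $C^2$ norm at most $\Lambda^{-1/2+o(1)}$, so the same bound holds for $|\cH|+|\cH'|$. Thus $\Psi(\zeta):=\zeta e^{\cH(\zeta)}$ has $\Psi'=1+o(1)$. By \eqref{eq:b},
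\begin{equation}\label{eq:Psi}
|\Psi|=1+O(\Lambda^{-0.8})\qquad\text{on }\{|b|=1/T\}.
\end{equation}
Define $w$ on $\D$ by $w(0)=0$ and
\begin{equation}\label{eq:w}
w'=\Psi'\,\frac{H^{\kappa-1}}{(1+b)^2}\Bigl(1+\frac pN\Bigr)^{N-1}=aQ',\qquad a:=\frac{\Psi'}{2\kappa Tb'} .
\end{equation}
The critical points of $w$ are the points where $p=-N$.

\begin{lemma}\label{lem:w}
At every critical point of $w$ we have $|w|=1+O(1/\nu)$. On $Y_{3/4}\setminus\Int Y_{1/2}$ we have $\Lambda^4\le|w|\le\Lambda^8$. The number of zeros of $w$ in $Y_{1/2}$ is at most $N\Lambda$.
\end{lemma}

\begin{proof}
Where $|b|\le1/T$ we have $|w'-\Psi'|\le CT|b|$. By \eqref{eq:b}, $|b|$ decays along inward radii at an exponential rate of at least $c\nu$ until it is negligible. Integrating along radii gives $|w-\Psi|\le C/\nu$ on $\{|b|\le1/T\}$.

Where $|b|\ge1/T$ we have $|a|\le C/\nu$. Each critical point is joined to a point with $b=-1/T$ by an arc on which $b$ is negative and $Q$ is monotone with values in $[0,1]$. Along this arc $w$ changes by $O(1/\nu)$, so \eqref{eq:Psi} gives the first assertion.

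Let $\zeta\in Y_{3/4}$. If $|b(\zeta)|>1/T$, lift the segment from $p(\zeta)$ to $-N$, stopping if $|b|=1/T$ is reached. Along the lift, $Q$ moves radially towards $0$. This shows that
\begin{equation}\label{eq:crude}
|w|\le2+C|Q|/\nu\qquad\text{on }Y_{3/4}.
\end{equation}
Now suppose $\zeta\notin\Int Y_{1/2}$, and follow the lift only until $|Q|$ has dropped by the factor $e^{-\sqrt T}$. On this part $|p|\ge\log|Q|\ge T/3$, so $|b|\ge c$. Also $|db/dp|\le C/T$, and $p$ moves by $O(\sqrt T)$. Hence $b$ changes by a factor $1+o(1)$, and by \eqref{eq:b} so does $a$. Moreover $|a|\ge c\delta/(T\nu)$. By \eqref{eq:crude}, the value of $w$ at the far end is $o(|a(\zeta)Q(\zeta)|)$. Therefore
$$
w=(1+o(1))\,aQ\qquad\text{on }Y_{3/4}\setminus\Int Y_{1/2}.
$$
Here $|a|=\Lambda^{-1/2+o(1)}$ and $\Lambda^5\le|Q|\le\Lambda^{7.5}$, which gives the second assertion. The meromorphic function $a$ has no zeros. So by the argument principle on $\partial Y_{1/2}$, the function $w$ has at most $N\deg b\le N\Lambda$ zeros in $Y_{1/2}$.
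\end{proof}

\subsection{The function $z$}

For $1\le j\le J$ put
$$
\omega_j:=(1-\eta)\frac{\kappa\pi\ell_j}\Lambda\quad(j\text{ odd}),\qquad \omega_j:=\Lambda^{-5/4}\quad(j\text{ even}).
$$
The odd terms are the widths of the channels. The even terms provide a margin for Section~\ref{sec:poly}. Note that
\begin{equation}\label{eq:sum}
\sum_j\omega_j/\ell_j\le\Lambda^{-1/2+o(1)}.
\end{equation}
Define
\begin{equation}\label{eq:X}
X(x):=x+\frac i\nu+\sum_{j=1}^J\frac{\omega_j}\pi\log\frac{\sin\frac12(\theta_j+x)}{\sin\frac12(\theta_j-x)},\qquad u:=e^{iX},\qquad z:=k(u).
\end{equation}
The $j$th quotient is a M\"obius function of $\zeta$ which maps $\D$ onto the upper half-plane and $0$ to $e^{i\ell_j}$. We take its principal logarithm. Then $u$ and $z$ are holomorphic functions of $\zeta\in\D$, real on the real axis, and vanishing only at $0$.

\begin{lemma}\label{lem:z}
The function $z$ is injective on the open set $Z:=\{|p|<10N,\ |H|>1/10\}$, which contains $Y_{3/4}$. We have $|z|\le4\nu^2$ in $\D$, and $|z|\le1+C\eta^2$ at the critical points of $w$. Finally,
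\begin{equation}\label{eq:ratio}
\frac{z'(0)}{w'(0)}=4\exp\Bigl(-\frac{\pi\log T+O(1)}\nu\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The bound $|z|\le4\nu^2$ follows from $\Ima X\ge1/\nu$ and \eqref{eq:k}.

Let $e^{ix}\in Z$ with $0\le\Rea x\le\pi$, and put $s=\pi-\Rea x$. The real part of the $j$th logarithm in \eqref{eq:X} is
$$
\frac12\log\Bigl(1+\frac{\sin s\,\sin\ell_j}{|\sin\frac12(x-\theta_j)|^2}\Bigr)\ge0 .
$$
If $|x-\theta_j|>\Lambda^{-3}$, this is at most $C\log\Lambda$, and it is at most $Cs/\ell_j$ when $\ell_j>2s$. So it is at most $C(s/\ell_j)\log\Lambda$, and by \eqref{eq:sum} all such terms together contribute $O(s\Lambda^{-0.45})$ to $\Rea X$. If $|x-\theta_j|\le\Lambda^{-3}$, then $j$ is odd because $|H|>1/10$. By \eqref{eq:H}, the real part is then $\kappa^{-1}\log|p|+O(\log\Lambda)$. Hence
\begin{equation}\label{eq:ReX}
\pi-\Rea X=
\begin{cases}
\ell_j\bigl(1-(1-\eta)\Lambda^{-1}\log|p|+O(\Lambda^{-0.45})\bigr)&\text{if }|x-\theta_j|\le\Lambda^{-3},\\
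s\,\bigl(1+O(\Lambda^{-0.45})\bigr)&\text{if there is no such }j.
\end{cases}
\end{equation}
In both cases
\begin{equation}\label{eq:margin}
\Rea x\le\Rea X\le\pi-\eta s/2 .
\end{equation}
By \eqref{eq:asymp}, the first case of \eqref{eq:ReX} applies whenever $|p|\ge\Lambda^{10}$. At a critical point of $w$ it gives $\pi-\Rea X\le C\eta$, and so $|z|\le1+C\eta^2$ by \eqref{eq:k}.

In the half-strip $0<\Rea x<\pi$, $\Ima x>0$, the derivative
$$
X'(x)=1+\sum_j\frac{\omega_j}\pi\,\frac{\sin\theta_j}{\cos x-\cos\theta_j}
$$
has positive imaginary part. By (T3) and \eqref{eq:margin}, $u$ maps the upper half of $Z$ injectively into the upper half of $\D$. By symmetry the same holds for the lower halves. Two real points of $Z$ cannot have the same image either, since $u$ is an open map. Thus $u$, and with it $z$, is injective on $Z$.

It remains to compute
$$
\log\frac{4w'(0)}{z'(0)}=\cH(0)+\frac1\nu+\sum_j\frac{\omega_j\ell_j}\pi .
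$$
By \eqref{eq:n}, $\cH(0)=(\frac\pi2+O(\delta))(\log T)/\nu$. The even $j$ contribute $o(1/\nu)$. Also
$$
\sum_{j\text{ odd}}\ell_j^2=\frac1{2\pi}\int_0^\pi(\pi-\theta)^2n(\theta)\,d\theta+O(1)=\Bigl(\frac\pi4+O(\delta)\Bigr)\nu .
$$
So the odd $j$ contribute $(\frac\pi4+O(\delta))\kappa\nu/\Lambda=(\frac\pi2+O(\delta))(\log T)/\nu$. Since $\delta\log T=1$, we obtain \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\kappa=1$ and $N=\lfloor d/\log d\rfloor$. By Lemmas~\ref{lem:w} and~\ref{lem:z}, there is $A=1-O(1/\nu)$ such that $|w/z|>A$ on $\partial Y_{1/2}$ and at all critical points of $w$. Let $Y$ be the component of $\{|w/z|<A\}$ containing $0$. It is relatively compact in $\Int Y_{1/2}$, it is simply connected by the maximum principle, and it contains no critical point of $w$.

Let $\phi:\D\to Y$ be conformal with $\phi(0)=0$, and put $W=z\circ\phi$ and $B=(w/(Az))\circ\phi$. Then $B$ is a proper self-map of $\D$ with at most $N\Lambda\le d$ zeros. So it is a Blaschke product of degree at most $d$, and $(W,B)$ is admissible. Write $\Bee_d=4e^{-\epsilon}$. From \eqref{eq:ratio} we get $\epsilon\le(\pi\log T+C)/\nu$, which gives
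\begin{equation}\label{eq:lower}
\epsilon^2\log d\le\frac{\kappa\pi^2}2\log_3d+C .
\end{equation}
The reverse estimate follows from Proposition~\ref{prop:upper} and (T4). Finally, $4-\Bee_d=4\epsilon(1+O(\epsilon))$.
\end{proof}

\section{From admissible pairs to polynomials}\label{sec:poly}

\subsection{Completion with a degree bound}

The derivative of $w\circ z^{-1}$ is extremely small inside the channels, so a small additive error could create critical points there. We therefore approximate the derivative with a small relative error.

\begin{proposition}\label{prop:completion}
Let $K$ be a closed Jordan domain of diameter at least $1/2$ with $0\in\Int K$. Let $g$ be the Green function of $\C\setminus K$ with pole at $\infty$, extended by $0$ to $K$. Let $1/M\le\sigma\le1/2$ and $1\le R\le M$. Suppose that $f$ is holomorphic near $\{g\le\sigma\}$, that $f(0)=0\ne f'(0)$, and that
$$
|z|\le M,\qquad|f(z)|\le R,\qquad|f'(z)|\ge1/M\qquad\text{whenever }0<g(z)\le\sigma .
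$$
Then for every integer $D\ge C_0R\sigma^{-1}\log M$, where $C_0$ is absolute, there is a polynomial $P$ of degree $D+1$ with $P(0)=0$ and $|P'(0)/f'(0)-1|\le1/M$ such that each critical point $\xi$ of $P$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\xi\in K$, $f'(\xi)=0$ and $|P(\xi)-f(\xi)|\le1/M$;
\item[(b)] $0<g(\xi)<\sigma$ and $|P(\xi)-f(\xi)|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=\log|\Phi|$, where $\Phi$ is the exterior conformal map. By (T1), the curves $g=j\sigma/8$, $1\le j\le8$, have lengths at most $M^C$ and mutual distances at least $M^{-C}$. In particular $|f'|\le M^C$ on $\{g\le7\sigma/8\}$.

Put $U=(e^{-\sigma/2}\Phi)^D$. Call a quantity \emph{negligible} if its modulus is at most $M^Ce^{-D\sigma/8}$. Such a quantity is below $M^{-2}$ once $C_0$ is large. Now $U/f'$ is negligible for $\sigma/8\le g\le3\sigma/8$, and $f'/U$ is negligible for $5\sigma/8\le g\le7\sigma/8$. Cauchy's formula in these two rings gives
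$$
\log(1+U/f')=\phi_1-\psi_1,\qquad\log(1+f'/U)=\psi_2-\phi_2 .
$$
Here $\phi_j$ is holomorphic inside the outer boundary of the $j$th ring. The function $\psi_j$ is holomorphic outside its inner boundary and vanishes at $\infty$. Define $P$ by $P(0)=0$ and
$$
P'=\begin{cases}
f'e^{\phi_1+\phi_2}&(g\le\sigma/4),\\
(f'+U)e^{\psi_1+\phi_2}&(\sigma/4\le g\le3\sigma/4),\\
Ue^{\psi_1+\psi_2}&(g\ge3\sigma/4).
\end{cases}
$$
Consecutive formulas agree on the rings. So $P'$ is entire, and the last formula shows that it is a polynomial of degree $D$. Each exponent is negligible on the region where it is used.

Every point of $\{g\le\sigma/4\}$ can be joined to $0$ within this set by a path of length at most $M^C$. Hence $P-f$ is negligible there, and the critical points of $P$ in this set satisfy (a).

Any other critical point $\xi$ lies in the middle region and has $|U(\xi)|=|f'(\xi)|$. Integrate $P'-f'$ along the gradient line of $g$ from the level $\sigma/4$ to $\xi$. By (T1), $|\Phi'|\asymp|\Phi'(\xi)|$ on this line. So, up to a negligible term,
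$$
|P(\xi)-f(\xi)|\le2\int|U|\,|dz|\le\frac{C|f'(\xi)|}{D|\Phi'(\xi)|}\le\frac{CR}{D\sigma}\le\frac12 .
$$
The third inequality is Cauchy's estimate for $f\circ\Phi^{-1}$ on the disk of radius $\sigma/8$ about $\Phi(\xi)$.
\end{proof}

\subsection{The Green function of the comb}

From now on $\kappa=2$ in the construction of Section~\ref{sec:pairs}. Let $K:=z(Y_{1/2})$, and let $g$ be the Green function of its complement. The set $\widetilde K:=\{X\in\C:k(e^{iX})\in K\}$ is invariant under $X\mapsto-X$, $X\mapsto\cl X$ and $X\mapsto X+2\pi$. Put
$$
y_j:=1/\nu+\omega_1+\dots+\omega_j,\qquad m_j:=y_j-\omega_j/2 .
$$
The $j$th arm of $\widetilde K$ is centred at height $m_j$ and has width about $\omega_j/2$. The next lemma shows that there is a gap of that width on each side of it.

\begin{lemma}\label{lem:gaps}
For odd $j$, the set $\widetilde K$ does not meet the two rectangles
\begin{equation}\label{eq:rect}
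\theta_j+\eta\ell_j\le\Rea X\le\pi,\qquad \tfrac14\omega_j+\Lambda^{-2}<|\Ima X-m_j|<\tfrac34\omega_j+\Lambda^{-2}.
\end{equation}
Its distance from the segment $[\pi,\pi+i(y_J+\omega_J)]$ is at least $\Lambda^{-0.9}$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider the points $X(x)$ with $e^{ix}\in Y_{1/2}$ and $0\le\Rea x\le\pi$. At such a point $\Rea H^2\ge0.4$, so $|\arg H|<\pi/4$ and $|1-b|\ge c$. Hence $1-|b|^2=|1+b|^2\Rea H\ge c|1+b|$. Let $\theta_{j'}$ be the point of odd index nearest to $x$. Then
\begin{equation}\label{eq:cone}
\Ima x\ge c|x-\theta_{j'}|.
\end{equation}
This follows from \eqref{eq:asymp} if $|b|\ge1/2$, and from $\Ima x\ge c/n(\Rea x)$ otherwise.

We have $\Ima X=\Ima x+1/\nu+\sum_r\omega_r\chi_r$, where $\chi_r$ is the harmonic measure at $e^{ix}$ of the arc $\{e^{i\theta}:\theta_r<|\theta|\le\pi\}$. This measure differs from its boundary value at $\Rea x$ by at most $C\Ima x/|\Rea x-\theta_r|$. We draw two conclusions.

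First, suppose $|x-\theta_{j'}|\le\Lambda^{-0.9}$. Then $\chi_{j'}=1-\frac1\pi\arg(x-\theta_{j'})+O(\Lambda^{1/2+o(1)}\Ima x)$, and $\sum_{r\ne j'}\omega_r/|\theta_r-\theta_{j'}|=o(1)$. With \eqref{eq:H} this gives
\begin{equation}\label{eq:ImX}
\Ima X=m_{j'}+\frac{\omega_{j'}}\pi\arg H+\Ima x+o(|x-\theta_{j'}|).
\end{equation}
This formula does not require $e^{ix}\in Y_{1/2}$.

Second, suppose $s:=\pi-\Rea x\le(1-\eta/2)\ell_j$. Then $\Rea x-\theta_r\ge\eta\ell_r/2$ for all $r\le j$, and \eqref{eq:sum} gives
\begin{equation}\label{eq:deep}
\Ima X\ge y_j+\tfrac12\Ima x .
\end{equation}

Since $0<\omega_j-\omega_{j+2}\le\Lambda^{-3/2+o(1)}$, our choice of the even widths ensures that
\begin{equation}\label{eq:apart}
|m_{j'}-m_j|-\tfrac14\omega_{j'}\ge\tfrac34\omega_j+\tfrac12\Lambda^{-5/4}\qquad(j'\ne j,\ \text{both odd}).
\end{equation}
Now suppose that $X(x)$ satisfies \eqref{eq:rect}. If $|x-\theta_{j'}|\le\Lambda^{-3}$, then \eqref{eq:ImX} gives $|\Ima X-m_{j'}|\le\omega_{j'}/4+2\Lambda^{-3}$. This contradicts \eqref{eq:rect}, directly when $j'=j$ and by \eqref{eq:apart} otherwise.

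So the second case of \eqref{eq:ReX} applies, and $s\le(1-\eta/2)\ell_j$. If $|x-\theta_{j'}|\le\Lambda^{-0.9}$, then $j'>j$, because $\eta\ell_j\ge\Lambda^{-5/6-o(1)}$. In that case \eqref{eq:cone} and \eqref{eq:ImX} give $\Ima X\ge m_{j'}-\omega_{j'}/4$, which is excluded by \eqref{eq:apart}. In the remaining case, \eqref{eq:cone} and \eqref{eq:deep} give $\Ima X\ge y_j+c\Lambda^{-0.9}>y_j+\omega_j$, again a contradiction.

For the last assertion, suppose $\pi-\Rea X\le\Lambda^{-0.9}$. By \eqref{eq:margin}, $s\le\ell_J/2$. Then \eqref{eq:cone} and \eqref{eq:deep} give $\Ima X\ge y_J+c\ell_J>y_J+\omega_J+\Lambda^{-0.9}$.
\end{proof}

\begin{lemma}\label{lem:green}
We have $g\ge N^{-1-C\eta}$ on $z(\partial Y_{3/4})$.
\end{lemma}

\begin{proof}
The function $\tilde g(X):=g(k(e^{iX}))$ is positive and harmonic off $\widetilde K\cup2\pi\mathbb Z$. Since $K\subset\{|z|\le4\nu^2\}$, we have $\tilde g(1/(2\nu))\ge1$. The real axis has distance at least $1/\nu$ from $\widetilde K$. The vertical segment in Lemma~\ref{lem:gaps} has length at most $\Lambda^{-1/2+o(1)}$. So a Harnack chain of $O(\nu)$ disks leads from $1/(2\nu)$ to any point of that segment, and $\tilde g\ge N^{-\eta}$ there.

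The segment contains the right sides of the rectangles \eqref{eq:rect}, which have height $\omega_j/2$. In each rectangle, compare $\tilde g$ with the product of a hyperbolic sine and a sine that vanishes on the other three sides. We get
\begin{equation}\label{eq:decay}
\tilde g(X)\ge cN^{-\eta}\exp\bigl(-2\pi(\pi-\Rea X)/\omega_j\bigr)
\end{equation}
at the points of the rectangle with $\Rea X\ge\theta_j+2\eta\ell_j$ whose distance from the horizontal sides is at least $\omega_j/10$.

In the $p$-plane, consider
$$
\Pi:=\{|p|<3N,\ |\Arg(p-0.8T)|>\pi/4\}.
$$
Then $Y_{3/4}\subset p^{-1}(\Pi)$, and $p^{-1}(\cl\Pi)$ is a compact subset of $Z$. We claim that
\begin{equation}\label{eq:gp}
g\circ z\ge N^{-1-C\eta}|p|\qquad\text{on }p^{-1}(\partial\Pi).
\end{equation}
First let $p$ lie on one of the two segments of $\partial\Pi$, with $|p|\ge N^{3\eta}$. By symmetry we may take $0\le\Rea x\le\pi$. Then $|x-\theta_j|\le\Lambda^{-3}$ for some odd $j$, and $|\arg H|=3\pi/8+o(1)$. By \eqref{eq:ImX}, $|\Ima X-m_j|=(\frac38+o(1))\omega_j$. By \eqref{eq:ReX}, $\Rea X\ge\theta_j+2\eta\ell_j$ and
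$$
2\pi(\pi-\Rea X)/\omega_j=\Lambda-\log|p|+O(\eta\Lambda).
$$
So \eqref{eq:decay} gives \eqref{eq:gp} at these points.

Each $p_0\in\partial\Pi$ is the centre of a disk of radius $c|p_0|$ on which all inverse branches of $p$ exist and take values in $Z\setminus Y_{1/2}$. On $Z\setminus Y_{1/2}$ the function $g\circ z$ is positive and harmonic, because $z$ is injective on $Z$. Chains of $O(\eta\Lambda)$ such disks reach the rest of $\partial\Pi$, and Harnack's inequality completes the proof of \eqref{eq:gp}.

Since $\log|Q|\le|p|$, the maximum principle on $p^{-1}(\Pi)\setminus Y_{1/2}$ now gives
$$
g\circ z\ge N^{-1-C\eta}(\log|Q|-T/2).
$$
On $\partial Y_{3/4}$ the last factor equals $T/4\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
By Lemma~\ref{lem:green}, $\{g\le\sigma\}\subset\Int z(Y_{3/4})$ for some $\sigma=N^{-1-O(\eta)}$. Let $f=w\circ z^{-1}$ on $z(Y_{3/4})$. On $Y_{3/4}\setminus Y_{1/2}$ we have $\Rea H^2\ge0.2$, so $|w'|\ge c$ by \eqref{eq:w}. Also $1-|b|\ge c|1+b|\ge cN^{-1/2}$ there. Hence $1-|\zeta|\ge1/N$ and $|z'|\le4\nu^2N$.

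Thus Proposition~\ref{prop:completion} applies with $M=N^2$ and $R=\Lambda^8$. It produces a polynomial $P$ of any prescribed degree $d\ge N^{1+C\eta}$. By Lemmas~\ref{lem:w} and~\ref{lem:z}, a critical point $\xi$ of type (a) has $|P(\xi)/\xi|\ge1-C/\nu$. One of type (b) has $|P(\xi)/\xi|\ge(\Lambda^4-1)/(4\nu^2)>1$. By \eqref{eq:ratio},
$$
\M_d\ge S\bigl(P/P'(0)\bigr)\ge4\exp\Bigl(-\frac{\pi\log T+C}\nu\Bigr).
$$
For each large $d$ we can choose such an $N$ with $\log d=\Lambda(1+O(\eta))$. Writing $\M_d=4e^{-\epsilon}$, we obtain \eqref{eq:lower} with $\kappa=2$. The reverse estimate follows from Proposition~\ref{prop:upper} and (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=d^{2+t}$ with $|t|\le1$, then $\log_3n=\log_3d+o(1)$. Theorems~\ref{thm:B} and~\ref{thm:M} give
$$
\Bigl(\frac{4-\M_n}{4-\Bee_d}\Bigr)^2=\frac2{2+t}\Bigl(1+O\Bigl(\frac1{\log_3d}\Bigr)\Bigr).
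$$
For a suitable $C$, the right side exceeds $1$ when $t\le-C/\log_3d$ and is less than $1$ when $t\ge C/\log_3d$. The other values of $n$ are covered by the monotonicity of $\M_n$ \cite{Crane1}.
\end{proof}

\section{Concluding remarks}

Our estimates are asymptotic. They do not narrow the range $1.1018<\Bee_1<1.1833$ of \cite{JN}, and they do not decide the question, raised there, whether $\Bee_{d+1}>\Bee_d$ for every $d$. Theorem~\ref{thm:B} gives only the weaker statement that $\Bee_n>\Bee_d$ when $d$ is large and $n\ge d^{1+C/\log_3d}$.

We have not been able to show that the bounded terms in Theorems~\ref{thm:B} and~\ref{thm:M} converge. In Section~\ref{sec:upper} the region $\{|p|\le T_0\}$ is discarded, and identifying a limit would require a sharp inequality for its contribution.

\end{document}
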